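# The Spin Dynamics of the Weakly Coupled Spin Ladder across the Brillouin Zone.

Claude

*Autonomous unpublished manuscript*

We have calculated the neutron scattering function of the S=1/2 two-leg Heisenberg ladder near the bottom of its spectrum, at every wave vector $0<k<\pi$, in the limit of weak rung coupling. The threshold singularity of the isolated chain is replaced by a sharp triplet mode at $\omega=(\pi J_\parallel/2+3\Delta/2)\sin k$, where $\Delta$ is the spin gap, and a continuum which begins $\Delta\sin k$ higher. The weight of the mode, which scales as $\Delta^{1/2}$, and the complete line shape are obtained explicitly with no adjustable parameter. Both are the same in the symmetric and antisymmetric rung channels. The leading logarithmic correction changes the coefficient 3/2 only to $3/2+0.09/\ln(J_\parallel/\Delta)$. The calculation extends to weak ring exchange.

Two-leg ladders have been studied intensively since Dagotto et al[1] and Rice et al[2] predicted that they are gapped spin liquids in which doped holes pair. The minimal model is

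$$H=J_\parallel\sum_{j}\sum_{l=1,2}\mathbf S_{j,l}\cdot\mathbf S_{j+1,l}+J_\perp\sum_j\mathbf S_{j,1}\cdot\mathbf S_{j,2}.\qquad(1)$$

Neutrons measure the combination $(1-\cos q_\perp b)S_-+(1+\cos q_\perp b)S_+$, where $b$ is the rung length and $S_\pm(k,\omega)$ is the spectral density of $(S^z_{k,1}\pm S^z_{k,2})/\sqrt2$. We work at zero temperature and set $\hbar$ and the spacing along the legs to one.

The ladders in $Sr_{14}Cu_{24}O_{41}$ were measured by Eccleston et al[3], who found a gap of 32.5 meV and a band maximum of 193.5 meV. They fitted a nominal dispersion and a nominal exponential intensity. They then deduced $J_\parallel=130$ meV and $J_\perp=72$ meV from relations based on the finite-cluster results of Barnes and Riera[4]. Later work on related compounds showed the importance of ring exchange[5,6].

The spectrum of Eq. (1) can now be computed at given couplings from series in $J_\parallel/J_\perp$[7,8] or by the density matrix renormalisation group[9]. For weak rungs the analytic theory is that of Shelton et al[10], which describes only the neighbourhoods of $k=0$ and $\pi$ and so does not reach the band maximum. Schmidiger et al[9] observed sharp modes in both channels over much of the zone in a strong-leg ladder. They also found numerically that both channels approach the spinon continuum as $J_\perp\to0$. That continuum has the edge[11,12]

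$$S_{\rm chain}\simeq\frac{A_k}{\sqrt{\omega-\epsilon_k}},\qquad \epsilon_k=v\sin k,\qquad v=\frac{\pi J_\parallel}{2}.\qquad(2)$$

The single-chain amplitude $A_k$ contains a slowly varying factor $\ln^{1/2}[J_\parallel/(\omega-\epsilon_k)]$, which we evaluate at $\omega-\epsilon_k\sim\Delta$. We know of no controlled calculation of how this edge turns into a sharp mode.

In this paper we solve that problem. Let $m_t=\Delta$ and $m_s$ be the triplet and singlet masses of the theory of Shelton et al. For Eq. (1), $m_s=3\Delta$. As $J_\perp/J_\parallel\to0$ with $k$ and $\tau\Delta$ fixed, we find

$$G_\pm(k,\tau)\equiv\int d\omega\,e^{-\omega\tau}S_\pm(k,\omega)=Z_k\,e^{-\omega_k\tau}\,D(m_t\tau\sin k)^3\,D(m_s\tau\sin k),\qquad(3)$$

where

$$\omega_k=\Big(\frac{\pi J_\parallel}{2}+\frac{3m_t+m_s}{4}\Big)\sin k,\qquad(4)$$

$$Z_k=\sqrt\pi\,2^{-2/3}e^{-6\zeta'(-1)}A_k\,(m_t^3m_s)^{1/8}\sqrt{\sin k},\qquad(5)$$

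$$D(r)=\sum_{N=0}^\infty\frac1{N!}\int_1^\infty\prod_{i=1}^N\frac{dE_i\,e^{-rE_i}}{2\pi E_i}\sqrt{\frac{E_i-1}{E_i+1}}\;\prod_{i<j}\Big(\frac{E_i-E_j}{E_i+E_j}\Big)^2.\qquad(6)$$

Here $\zeta$ is the Riemann zeta function. Each term of Eq. (3) is explicitly a Laplace transform, and only finitely many contribute at a given energy. For Eq. (1), with $\nu=\omega-\omega_k$ and $\Delta_k=\Delta\sin k$, the whole spectrum below $\nu=2\Delta_k$ is

$$S_\pm=3.456\,A_k\sqrt{\Delta_k}\left[\delta(\nu)+\frac{3\,\Theta(\nu-\Delta_k)}{2\pi\nu}\sqrt{\frac{\nu-\Delta_k}{\nu+\Delta_k}}\right].\qquad(7)$$

We start from two established continuum descriptions, stated in the next two paragraphs. The theory which follows from them is solved exactly, and the omitted terms are estimated by their scaling dimensions. The results are therefore asymptotically exact in the usual sense of field theory, and are not claimed as rigorous theorems about the lattice model.

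The first description concerns low energies[10]. Each leg has a staggered field $g$ of dimension 1/2, whose four components are the staggered magnetisation and the dimerisation. It also has right- and left-moving spin densities $\mathbf j_R$ and $\mathbf j_L$. The ladder is equivalent to four Majorana fermions,

$$H_0=\sum_{\mu=0}^3\int dx\Big[\frac{iv}2(\xi_L^\mu\partial_x\xi_L^\mu-\xi_R^\mu\partial_x\xi_R^\mu)+m_\mu\kappa_\mu\Big],\qquad\kappa_\mu=i\xi_R^\mu\xi_L^\mu,\qquad(8)$$

with $m_1=m_2=m_3=m_t$ and $m_0=-m_s$. Each $\kappa_\mu$ is bilinear in the staggered fields, with one factor from each leg. The spin densities of legs 1 and 2 are

$$j_R^a=-\tfrac i4\epsilon_{abc}\,\xi_R^b\xi_R^c\pm\tfrac i2\,\xi_R^a\xi_R^0,\qquad(9)$$

and likewise for $L$.

The second is the mobile impurity description of the edge of a single chain[12,13]. Pereira et al[12] show that the high-energy particle decouples from the soft modes after a unitary transformation with phase shifts $\pi(1-K)$. The Luttinger parameter of the Heisenberg chain is $K=1/2$. The spin operator then creates a free spinon of energy $\epsilon_k$ and velocity $u=v\cos k$, and acts on the soft modes with the spin-1/2 field $\varphi_R$ of conformal weights $(1/4,0)$. This gives $G_{\rm chain}=A_k\sqrt{\pi/\tau}\,e^{-\epsilon_k\tau}$, the transform of Eq. (2).

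We first show that the fast spinon reverses the four masses in Eq. (8), and use this to derive Eqs. (3)–(6). We then treat the corrections and return to the measurements.

Only one spinon can be fast. Spinons with total momentum $k$ modulo $\pi$ satisfy $\sum_i|\sin p_i|\ge\sin k$, with equality only when all but one have zero energy. States within $O(\Delta)$ of the edge therefore contain one spinon of momentum close to $k$, together with soft modes.

Now write the components of $\varphi_R$ as $e^{\pm i\phi_R/\sqrt2}$ and those of $g$ as $e^{i(\pm\phi_R\pm\phi_L)/\sqrt2}$, where $\langle\phi_R(z)\phi_R(0)\rangle=-\ln z$. Their contraction is $z^{\pm1/2}$, so every component of $g$ changes sign when carried around $\varphi_R$. Correlation functions of lattice spins are single valued. The staggered lattice operators must therefore be represented by $g$ with a cut which ends at $\varphi_R$. Away from the spinon the leg is an unperturbed chain and the representation is continuous, so the cut lies along the world line of the spinon.

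The transformation of Ref. 12 confirms this. It displaces a magnetisation $1-K=1/2$ at the impurity, which shifts the phase of the longitudinal staggered fields by $\pi$. The Jordan–Wigner string of the impurity reverses the transverse ones.

In an isolated chain the cut costs no energy. In the ladder each mass term contains exactly one staggered field of the leg which carries the spinon, and so

$$m_\mu\;\longrightarrow\;m_\mu\,{\rm sgn}(x-ut).\qquad(10)$$

Eq. (8) is Lorentz invariant, and we may solve this problem in the rest frame of the spinon. At fixed total momentum, soft modes of energy $E$ and momentum $P$ add $E-uP$ to $\epsilon_k$. This is their rest-frame energy multiplied by $\sqrt{1-u^2/v^2}=\sin k$.

A stationary mass kink is the problem of Jackiw and Rebbi[14]. Its zero modes have been studied at fixed junctions in ladders[15], and Ising spin correlations at such an interface have been found by Bajnok and Liu[16]. We rederive the few static properties that we need, setting $v=1$.

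For one fermion of mass $m>0$, the single-particle Hamiltonian $h$ can be written in off-diagonal form with entries $Q=\partial_x+m\,{\rm sgn}\,x$ and $Q^\dagger$. The blocks of $h^2$ are $-\partial_x^2+m^2\mp2m\delta(x)$. There is one bound state, $e^{-m|x|}$, at zero energy, and a continuum starting at $m$. The resolvents of the two blocks at $-\omega^2$ are

$$R_\pm(x,x')=\frac1{2p}\Big[e^{-p|x-x'|}\pm\frac{m}{p\mp m}\,e^{-p(|x|+|x'|)}\Big],\qquad p=\sqrt{\omega^2+m^2}.$$

Varying the ground state energy $-\frac14{\rm Tr}|h|$ with respect to the local mass gives

$$\langle\kappa(x)\rangle=-\int_{-\Lambda}^{\Lambda}\frac{d\omega}{4\pi}\,(QR_++Q^\dagger R_-)(x,x)=-\frac{m\,{\rm sgn}\,x}{2\pi}\Big[\ln\frac{2\Lambda}{|m|}-K_0(2|mx|)\Big].\qquad(11)$$

Here $K_0$ is the Bessel function, $\Lambda$ is a cutoff, and the last form holds for either sign of $m$. The logarithm is the vacuum contribution. The excess energy thus obeys $dE/dm=(m/2\pi)\int K_0(2m|x|)\,dx=1/4$, so the kink costs $|m|/4$. Summing over the four fermions and multiplying by $\sin k$ gives Eq. (4).

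The four zero modes span two spin doublets of opposite fermion parity. A fermion carries crystal momentum $\pi$, so only one doublet occurs at a given $k$. It combines with the spin of the spinon into a triplet and a singlet, and the spinon may be on either leg. There are therefore eight states at $\omega_k$, a triplet and a singlet of each rung parity, separated from the continuum by $\Delta\sin k$. At this order the spinon stays on its leg, so the correlation between legs vanishes and $G_+=G_-$.

The intensities require a kink of finite duration, which is created and destroyed by $\varphi_R$. This field reverses all four $\xi_R^\mu$ across its cut and does not affect the $\xi_L^\mu$. In an expansion in the masses, the left-moving correlators force each flavour to occur an even number of times. Such products act as the identity on the spin index of $\varphi_R$, and the flavours factorise. The ratio of the massive to the massless correlator is a Lorentz scalar, and the proper duration of the kink is $\tau\sin k$. Hence

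$$G_\pm=A_k\sqrt{\pi/\tau}\;e^{-\epsilon_k\tau}\prod_{\mu=0}^3F(|m_\mu|\tau\sin k).\qquad(12)$$

After a Euclidean rotation, $F(r)$ is the vacuum expectation value of the operator which reverses a single $\xi_R$ on an interval of $r$ correlation lengths, divided by its massless value.

We evaluate $F$ with a lattice regulator. Take a chain with two Majorana operators $a_j,b_j$ per site and single-particle Hamiltonian $\sigma^z\sin\theta+\sigma^y\sinh\lambda$. It contains two continuum fermions of correlation length $1/\lambda$, at $\theta=0$ and $\pi$. The operator $a$ is the right-moving part of one and the left-moving part of the other. The product $a_1\cdots a_{2n}$ reverses $a$ on an interval and nothing else. With $P_n(\lambda)=|\langle a_1\cdots a_{2n}\rangle|$, we therefore have

$$F(r)^2=\lim_{n\to\infty}\frac{P_n(r/2n)}{P_n(0)}.\qquad(13)$$

By Wick's theorem, $P_n^2$ is the modulus of the $2n\times2n$ Toeplitz determinant with symbol $f=\sin\theta/\sqrt{\sin^2\theta+\sinh^2\lambda}$. Since $f$ is odd, the matrix is block off-diagonal in the basis $\sin(j+\frac12)\theta$, $\cos(j+\frac12)\theta$, with $0\le j<n$. These functions are $\sin\frac\theta2$ and $\cos\frac\theta2$ times polynomials in $x=\cos\theta$ with leading term $(2x)^j$. Row and column operations then give

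$$P_n=\det\Big[\frac1\pi\int_{-1}^1f\,p_j\,p_l\,dx\Big]_{j,l=0}^{n-1}\qquad(14)$$

for any polynomials $p_j=(2x)^j+\dots$, where $0<\theta<\pi$. At $\lambda=0$ we have $f=1$, and Legendre polynomials diagonalise the matrix:

$$P_n(0)=\prod_{j=0}^{n-1}\frac{\Gamma(j+1)^2}{\Gamma(j+\frac12)\Gamma(j+\frac32)}\simeq B\,n^{-1/4},\qquad B=2^{1/12}e^{3\zeta'(-1)}=0.6450.\qquad(15)$$

This is the familiar product for the critical Ising correlation[17].

For $\lambda>0$ we choose $p_j=\sin(j+1)\theta/\sin\theta$. The entries of Eq. (14) become $w_{j-l}-w_{j+l+2}$, where $w_l$ are the Fourier coefficients of

$$w(z)=q\,[(1-q^2z^2)(1-q^2z^{-2})]^{-1/2},\qquad q=e^{-\lambda},\quad z=e^{i\theta}.$$

We use the following identity of Basor and Ehrhardt[18]. Let $w=\exp\sum_l\beta_lz^l=w_+(z)w_+(1/z)$ be smooth and even, with $w_+$ analytic and non-zero in the closed unit disc. Let $c(z)=w_+(1/z)/w_+(z)$. Then

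$$\det(w_{j-l}-w_{j+l+2})_{j,l=0}^{n-1}=\exp\Big(n\beta_0-\sum_{l\ge1}\beta_{2l}+\frac12\sum_{l\ge1}l\beta_l^2\Big)\det(\delta_{jl}-c_{j+l+2})_{j,l\ge n}.\qquad(16)$$

In our case $\beta_0=-\lambda$, $\beta_{2l}=q^{2l}/2l$ and the odd $\beta_l$ vanish, so the exponential equals $e^{-n\lambda}(\tanh\lambda)^{1/4}$. The function $c=[(1-q^2z^2)/(1-q^2z^{-2})]^{1/2}$ has only even coefficients. Wrapping the contour around its cut $z^2=e^{2\lambda E}$, $E>1$, we find for even $l\ge2$

$$-c_l=\frac{2\lambda}\pi\int_1^\infty dE\,\rho_\lambda(E)\,e^{-\lambda(l-1)E},\qquad\rho_\lambda(E)=\Big[\frac{\sinh\lambda(E-1)}{\sinh\lambda(E+1)}\Big]^{1/2}.$$

The last determinant in Eq. (16) splits into two blocks, with indices $n',n'+2,\dots$ and $n'=n$ or $n+1$. We apply $\det(1+XY)=\det(1+YX)$ and sum the geometric series over the index. Each block becomes a Fredholm determinant $\det(1+\mathcal K)$ on $E>1$, with

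$$\mathcal K(E,E')=\frac\lambda\pi\,\frac{\sqrt{\rho_\lambda(E)\rho_\lambda(E')}\;e^{-\lambda(n'-1/2)(E+E')}}{\sinh\lambda(E+E')}\;\longrightarrow\;\frac{\sqrt{\rho_0(E)\rho_0(E')}\;e^{-r(E+E')/2}}{\pi(E+E')},\qquad(17)$$

where $\rho_0=\sqrt{(E-1)/(E+1)}$. The kernel is positive semidefinite and its diagonal is at most $e^{-rE/2}/2\pi E$. Hadamard's inequality and dominated convergence therefore allow the limit to be taken term by term in the Fredholm series. Cauchy's determinant formula turns the limiting series into Eq. (6). Combining Eqs. (13), (15) and (16),

$$F(r)=B^{-1/2}\,(r/2)^{1/8}\,e^{-r/4}\,D(r).\qquad(18)$$

Substitution in Eq. (12) gives Eqs. (3)–(5). The term $N=1$ of Eq. (6), taken once for each triplet fermion, gives the continuum in Eq. (7).

Eq. (18) passes two checks. Its exponent reproduces the kink energy $|m|/4$, which was found independently from Eq. (11). The four factors $r^{1/8}$ also cancel the $\tau^{-1/2}$ of the chain exactly, as they must if the lowest level is isolated.

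We come next to the omitted terms. Up to logarithms $\Delta\sim J_\perp$, and an operator of dimension $x$ at the spinon, with lattice coefficient $J_\perp$, shifts energies by $J_\perp(\Delta/J_\parallel)^x$. The possible operators of dimension at most one are as follows.

A constant is absent at first order, because every interleg term contains an operator of the other leg with zero vacuum expectation value. It first appears at order $J_\perp^2/J_\parallel$. A single staggered field changes the momentum by $\pi$ and is forbidden. Transfer of the spinon between the legs involves one field of dimension 1/4 on each leg, and splits the two rung parities by $O(J_\perp^{3/2}J_\parallel^{-1/2})$. Interleg operators of dimension one contribute at order $J_\perp^2/J_\parallel$, as does the bulk coupling between the spin densities of the two legs. The recoil energy $\frac12\epsilon_k''P^2$ is of order $\Delta^2/(J_\parallel\sin k)$, so we require $\Delta\ll J_\parallel\sin^2k$. Relative to $\Delta$, all of these vanish as a power of $J_\perp/J_\parallel$.

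There remain the marginal couplings within a leg, which vanish only as $y\simeq1/\ln(J_\parallel/\Delta)$. We calculate their effect on the energies to first order. The bulk term is $-2\pi vy\int\mathbf j_R\cdot\mathbf j_L\,dx$ on each leg[19]. The spinon spin $\mathbf S_d$ also has a Kondo coupling, of the type introduced for mobile impurities in Ref. 20,

$$-2\pi\,\mathbf S_d\cdot[\,y_R(v-u)\,\mathbf j_R+y_L(v+u)\,\mathbf j_L\,].$$

Each of $y$, $y_R$ and $y_L$ obeys the one-loop equation $dy/d\ell=-y^2$, where $\ell$ is the logarithm of the length scale. They therefore agree at leading logarithmic order. The ferromagnetic sign and the normalisation are confirmed by the exact two-spinon spectrum: $y_R$ lowers the dimension of the triplet operator by $y_R/4$, which produces the factor $\ln^{1/2}$ found by Karbach et al[11]. The edge at $k+\pi$ does the same for $y_L$. Both terms are boost invariant. Using Eq. (9), they become in the rest frame

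$$H'=\pi y\sum_{\mu<\nu}\int\kappa_\mu\kappa_\nu\,dx-2\pi y\,\mathbf S_d\cdot[\,\mathbf j_R(0)+\mathbf j_L(0)\,].\qquad(19)$$

In the vacuum the first term shifts $m_\mu$ by $\pi y\sum_{\nu\ne\mu}\langle\kappa_\nu\rangle$. With $L=\ln(2\Lambda/m_t)$ and the bare ratio $m_s/m_t=3$, it multiplies $m_t$ by $1+\frac y2(L-3\ln3)$ and $m_s$ by $1+\frac y2L$. The physical masses therefore satisfy

$$m_s/m_t=3\,(1+\tfrac32\,y\ln3).\qquad(20)$$

For the kink we insert Eq. (11) into Eq. (19) and subtract the vacuum value. The terms linear in $K_0$ replace the bare masses in $\sum_\mu|m_\mu|/4$ by the physical ones. For the rest we use

$$\int_{-\infty}^\infty K_0(2m|x|)K_0(2m'|x|)\,dx=\frac{\pi^2}{4\,{\rm agm}(m,m')},$$

where agm is the arithmetic-geometric mean. This contributes $(\pi y/16)\sum_{\mu<\nu}m_\mu m_\nu/{\rm agm}(|m_\mu|,|m_\nu|)$.

The second term of Eq. (19) acts on the zero modes $\gamma_\mu$, normalised by $\gamma_\mu^2=\frac12$. At the kink $\xi_R^\mu=\sqrt{|m_\mu|/2}\,\gamma_\mu$ and, up to a common sign, $\xi_L^\mu={\rm sgn}(m_\mu)\,\xi_R^\mu$. Because $m_0$ and $m_t$ have opposite signs, the last term of Eq. (9) cancels between $R$ and $L$. This leaves $\mathbf j_R+\mathbf j_L=\frac12m_t\mathbf s$, where $s^a=-\frac i2\epsilon_{abc}\gamma_b\gamma_c$ is the spin of the zero-mode doublet. Collecting the terms,

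$$\frac{\omega_k}{\sin k}=v+\frac{3m_t+m_s}4+\frac{3\pi y\,m_t}{16}\Big[1-\frac{m_s}{{\rm agm}(m_t,m_s)}\Big]-\pi y\,m_t\,\mathbf s\cdot\mathbf S_d.\qquad(21)$$

For the triplet $\mathbf s\cdot\mathbf S_d=1/4$. With Eq. (20) and ${\rm agm}(1,3)=1.8636$, the three corrections are $(1.236-0.359-0.785)\,y\Delta$ and almost cancel:

$$\omega_k=\Big[\frac{\pi J_\parallel}2+\Big(\frac32+0.09\,y+o(y)\Big)\Delta\Big]\sin k.\qquad(22)$$

The singlets have $\mathbf s\cdot\mathbf S_d=-3/4$ and lie higher by $\pi y\Delta\sin k$.

Weak ring exchange fits into the same calculation. Let $\mathbf a,\mathbf a'$ and $\mathbf b,\mathbf b'$ be the spins of a plaquette on the two legs. The four-spin term is

$$J_{\rm cyc}\,[(\mathbf a\cdot\mathbf a')(\mathbf b\cdot\mathbf b')+(\mathbf a\times\mathbf a')\cdot(\mathbf b\times\mathbf b')].$$

Separating out the bond energy $\frac14-\ln2$ replaces $J_\parallel$ by $J_\parallel-(\ln2-\frac14)J_{\rm cyc}$. The remainder consists of products of operators with zero mean on each leg, and its relevant part adds a common constant to the four $m_\mu$[21]. Eqs. (3)–(6) then hold with the new values of $|m_t|$ and $|m_s|$. At the critical point $m_t=0$, which has been discussed for $CaCu_2O_3$[22], only one factor in Eq. (12) is massive. Then $G_\pm\propto\tau^{-3/8}e^{-\omega_k\tau}$ for $m_s\tau\gg1$, and the edge exponent of the scaling function changes from $-1/2$ to $-5/8$.

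These results bear on the analysis of Ref. 3 in three ways. First, the form $\omega^2=\Delta^2+C^2\sin^2k$ adopted there reproduces both the dispersion near $\pi$[10] and Eq. (4), provided that

$$C=\frac{\pi J_\parallel}{2}+\frac{3\Delta}{2}.\qquad(23)$$

The band lies above the edge of the isolated chain, whereas $J_\parallel=130$ meV places that edge at 204 meV, above the fitted $C$. The published $\Delta$ and $C$ give $J_\parallel\approx92$ meV in Eq. (23). This figure is only indicative and does not replace a numerical fit, since $\Delta/J_\parallel$ is not small in this compound and $C$ was weakly constrained by the data.

Second, Eqs. (3) and (7) supply a derived intensity in place of the nominal exponential.

Third, the symmetric channel contains a sharp triplet of the same weight as the antisymmetric one. It is bound by $\Delta\sin k$ relative to the two-triplet threshold, because $\min_p(\sqrt{\Delta^2+v^2p^2}-up)=\Delta\sin k$. For weak rungs the modulation $1-\cos q_\perp b$ is therefore lost near the band maximum unless the two modes are resolved. This agrees qualitatively with the two sharp branches reported by Schmidiger et al[9].

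We have determined how the spinon edge of the Heisenberg chain becomes the sharp triplet band of the ladder. The band consists of a fast spinon carrying a kink in four Majorana masses. The energy of the kink raises the band maximum to $\pi J_\parallel/2+3\Delta/2$. Its zero modes give a triplet and a singlet in each rung channel, and its sudden creation fixes the weight of the triplet and the line shape above it.

[1] E. Dagotto, J. Riera and D. Scalapino, Phys. Rev. B **45**, 5744 (1992).

[2] T. M. Rice, S. Gopalan and M. Sigrist, Europhys. Lett. **23**, 445 (1993).

[3] R. S. Eccleston, M. Uehara, J. Akimitsu, H. Eisaki, N. Motoyama and S. Uchida, arXiv:cond-mat/9711053.

[4] T. Barnes and J. Riera, Phys. Rev. B **50**, 6817 (1994).

[5] M. Matsuda et al, Phys. Rev. B **62**, 8903 (2000).

[6] S. Notbohm et al, Phys. Rev. Lett. **98**, 027403 (2007).

[7] W. Zheng et al, Phys. Rev. B **63**, 144410 (2001).

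[8] C. Knetter et al, Phys. Rev. Lett. **87**, 167204 (2001).

[9] D. Schmidiger et al, Phys. Rev. B **88**, 094411 (2013); arXiv:1306.1671.

[10] D. G. Shelton, A. A. Nersesyan and A. M. Tsvelik, Phys. Rev. B **53**, 8521 (1996).

[11] M. Karbach et al, Phys. Rev. B **55**, 12510 (1997).

[12] R. G. Pereira, S. R. White and I. Affleck, Phys. Rev. Lett. **100**, 027206 (2008); arXiv:0709.0960, Eqs. (4)–(13).

[13] A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[14] R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976).

[15] N. J. Robinson et al, Phys. Rev. Lett. **122**, 027201 (2019); arXiv:1806.01925.

[16] Z. Bajnok and Y. Liu, arXiv:2609.07612.

[17] T. T. Wu, Phys. Rev. **149**, 380 (1966).

[18] E. L. Basor and T. Ehrhardt, Oper. Matrices **3**, 167 (2009); arXiv:0804.3073, Propositions 3.3 and 4.1, case III.

[19] I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989).

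[20] R. G. Pereira, K. Penc, S. R. White, P. D. Sacramento and J. M. P. Carmelo, Phys. Rev. B **85**, 165132 (2012).

[21] A. A. Nersesyan and A. M. Tsvelik, Phys. Rev. Lett. **78**, 3939 (1997).

[22] B. Lake et al, Nature Phys. **6**, 50 (2010).
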